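# Split Higgs Doublets and a Calculable Neutrino Dark Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the split two-Higgs-doublet model, in which Dirac neutrinos get their masses from a tiny vev, so that the dark energy potential can be computed. The neutrinos couple to three doublets with sub-eV vevs, and the dark energy field is a phase in the soft terms that induce these vevs. A $Z_3$ symmetry makes its potential finite to all orders. A $\mu$–$\tau$ reflection then removes the term of fourth order in the neutrino masses. The remaining potential energy is $(\Delta m^2_{21}\sin2\theta_{12}\cos\delta)^2/32\pi^2$ times a known function of the neutrino masses and a factor close to one. For the best-fit oscillation parameters this is about $(2.0\text{–}2.5\ {\rm meV})^4$ if the lightest neutrino is below 15 meV. The observed value is $(2.2\ {\rm meV})^4$. We give an explicit solution that reproduces both the oscillation data and this value. We also treat a variant whose doublets arise from neutrino condensation.

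---

***Introduction:*** The split two-Higgs-doublet model of Wang, Wang and Yang [1] gives the neutrinos Dirac masses through a doublet with a vev of order meV, and identifies the accompanying light scalar with dark energy. That scalar is some thirty orders of magnitude too heavy to roll slowly, and its energy density is fixed only by dimensional analysis. It is also in conflict with astrophysical and electroweak precision data [2]. In this work we keep the split vevs but take the dark energy field to be their phase. For normal mass ordering we find that its present potential energy is

$$
V_0\simeq \kappa\,L(m_1)\,\frac{(\Delta m^2_{21}\sin2\theta_{12}\cos\delta)^2}{32\pi^2}. \tag{1}
$$

Here $L$ is the elementary function in Eq. (10). The factor $\kappa$ lies between 0.84 and 1.24 when the field is on the upper half of its potential. No cutoff, scalar mass or coupling constant appears.

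We have three aims, each building on earlier work.

- We want the small vevs to be stable. For this we use the known device of inducing them through soft terms [3].

- We want a finite potential. Pseudo-Goldstone bosons tied to fermion masses, and discrete symmetries that make their potentials finite, go back to Hill and Ross [4]. Such fields were proposed as dark energy in Ref. [5]. Barbieri *et al.* [6] identified the field with a phase of the neutrino mass matrix. They found that Higgs loops destabilize it if it couples to the lepton doublets, unless the Higgs sector is enlarged. Gu, He and Sarkar [7] used seven extra doublets and obtained a logarithmically divergent one-loop potential. We use three, and show that no counterterm is needed at any order.

- We want the size of the potential to follow from measured quantities, a possibility raised in Ref. [6]. Recently Bittar and Wagner [8] removed the quadratic divergence for a weak axion by a flavor selection rule. They obtained an amplitude that depends on the mixing parameters and can be parametrically close to the observed density. In Refs. [6–8] the neutrino-loop potential starts at fourth order in the masses, the order that multiplies the logarithm of the cutoff. Ours starts at sixth order and converges. Its scale is set by the solar splitting, although $m_3^4/16\pi^2$ is over a thousand times the observed density.

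To our knowledge Eq. (1) and the mechanism behind it are new. As in Refs. [1,5,6], we assume that the vacuum energy vanishes at the minimum of the potential. We do not solve the cosmological constant problem.

***Split multi-Higgs-doublet model:*** Besides the Standard Model doublet $\Phi$, with vev $v=174$ GeV, we introduce three doublets $\Phi_n$, three right-handed neutrinos $\nu_{Rk}$ and a real scalar $\phi$. The indices $n,k$ and the lepton flavor $\alpha$ take the values $0,+,-$ modulo 3, with $(e,\mu,\tau)=(0,+,-)$. Lepton number is conserved. With $\zeta=e^{2\pi i/3}$ and $\tilde\Phi_n=i\tau_2\Phi_n^*$, the dimensionless couplings respect

$$
\begin{aligned}
Z_3:&\quad (L_\alpha,e_{R\alpha})\to\zeta^{\alpha}(L_\alpha,e_{R\alpha}),\quad \nu_{Rk}\to\zeta^{-k}\nu_{Rk},\quad \tilde\Phi_n\to\zeta^{n}\tilde\Phi_n,\\
U(1):&\quad (\nu_{Rk},\Phi_n)\to e^{i\beta}(\nu_{Rk},\Phi_n).
\end{aligned} \tag{2}
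$$

The $Z_3$ is lepton triality [9]. The most general lepton Yukawa couplings are

$$
-\mathcal L_Y=\sum_\alpha y_\alpha\bar L_\alpha\Phi\, e_{R\alpha}+\sum_{\alpha,k}y_{\alpha k}\bar L_\alpha\tilde\Phi_{\alpha+k}\nu_{Rk}+{\rm h.c.}, \tag{3}
$$

so the charged leptons are diagonal. The scalar potential is

$$
V_{\rm sym}(\Phi,\Phi_n)-\sum_n\left(\mu_n^2\,\Phi^\dagger\Phi_n+{\rm h.c.}\right),\qquad \mu_\pm^2=\pm\mu^2e^{\pm i\phi/F}, \tag{4}
$$

where $\mu^2$ and $\mu_0^2$ are real. Here $V_{\rm sym}$ is the general renormalizable potential invariant under (2), with positive squared masses $M_n^2\sim M^2$ for the $\Phi_n$. The $\mu_n^2$ are the only sources of breaking of (2) and of the shift symmetry of $\phi$.

We impose one more discrete symmetry, $R$. It is CP combined with $(\alpha,k,n)\to(-\alpha,-k,-n)$ and $\phi\to\phi+\pi F$. Without the shift, this is the $\mu$–$\tau$ reflection of Ref. [10]. The soft terms respect $R$, which also requires $y_{-\alpha,-k}=y_{\alpha k}^*$ and $M_+=M_-$. We assume that $R$ is broken only by the Standard Model Yukawa couplings. The important breaking is $y_\tau\ne y_\mu$, which we treat below.

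Minimizing (4) gives

$$
v_n\equiv\langle\Phi_n^0\rangle^*=\frac{\mu_n^2v}{M_n^2},\qquad v_+=w\,\omega,\quad v_-=-w\,\omega^*,\quad \omega=e^{i\phi/F}. \tag{5}
$$

For example, $M=2$ TeV and $\mu\simeq3$ MeV give $w\simeq0.35$ eV, so that the largest Yukawa coupling is $y\simeq0.1$. The $\mu_n^2$ renormalize multiplicatively, so this splitting is stable. All physical components of the $\Phi_n$ are heavy.

The neutrino mass matrix $\mathcal M_{\alpha k}=y_{\alpha k}v_{\alpha+k}$ is

$$
\mathcal M=\begin{pmatrix}u& r\omega&-r\omega^*\\ p\omega&-q\omega^*&t\\ -p\omega^*&t^*&q\omega\end{pmatrix}. \tag{6}
$$

Here $u$ is real by $R$, and $t$ is complex. We have made $p,q,r$ real by opposite rephasings of $L_\pm$, opposite rephasings of $\nu_{R\pm}$, and a choice of origin for $\phi$.

Define $\theta=3\phi/F$, $b=rq$ and $A=up-rt^*\equiv ae^{i\gamma}$. The entries of $H=\mathcal M\mathcal M^\dagger$ are

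$$
\begin{aligned}
&H_{ee}=u^2+2r^2,\qquad H_{\mu\mu}=H_{\tau\tau}=p^2+q^2+|t|^2,\\
&H_{e\mu}=\omega^*(A-be^{i\theta}),\qquad H_{\tau e}=-\omega^*(A+be^{i\theta}),\qquad H_{\mu\tau}=-p^2\omega^2 .
\end{aligned} \tag{7}
$$

The diagonal entries and $|H_{\mu\tau}|$ do not depend on $\theta$. Neither does $|H_{e\mu}|^2+|H_{\tau e}|^2=2(a^2+b^2)$. Hence ${\rm Tr}\,H$ and ${\rm Tr}\,H^2$ are constant, and the spectrum depends on $\theta$ only through

$$
\det H=\left[u(q^2+|t|^2)+2pr\,{\rm Re}\,t\right]^2+4p^2b^2\sin^2\theta . \tag{8}
$$

***Dark energy potential:*** The neutrino loop gives

$$
V=-\frac1{8\pi^2}\int_0^\infty dz\,z\ln\det(z+H),
$$

where $z$ is the squared Euclidean momentum. In the cubic polynomial $\det(z+H)$ only the constant term depends on $\theta$. Thus $V$ is smallest where $\det H$ is largest, at $\theta=\pi/2$ modulo $\pi$. Subtracting the value there, we obtain

$$
V(\theta)=\frac1{8\pi^2}\int_0^\infty dz\,z\,\ln\!\left[1+\frac{\Delta}{(z+m_1^2)(z+m_2^2)(z+m_3^2)}\right],\qquad \Delta=4p^2b^2\cos^2\theta, \tag{9}
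$$

where the $m_j$ are the masses at the given $\theta$. The integrand falls as $1/z^2$, so the integral converges.

Write $\Delta_{ij}=m_i^2-m_j^2$. Expanding the logarithm and integrating by partial fractions gives

$$
V\simeq\frac{\Delta\,L}{8\pi^2\Delta_{31}},\qquad
L=\frac{\Delta_{31}}{\Delta_{21}}\left[\frac{m_2^2}{\Delta_{32}}\ln\frac{m_3^2}{m_2^2}-\frac{m_1^2}{\Delta_{31}}\ln\frac{m_3^2}{m_1^2}\right]. \tag{10}
$$

This expression is an upper bound on (9). In the example below it exceeds (9) by about 0.3%.

We must now check that loops of heavy particles do not overwhelm (9).

**(i) Divergences.** Treat the $\mu_n^2$ as spurions of (2). Consider a monomial in them with net powers $N_n$, counting complex conjugates negatively. It can appear in the vacuum energy only if

$$
N_0+N_++N_-=0,\qquad N_+-N_-=3j,\quad j\in\mathbb Z, \tag{11}
$$

and it is then proportional to $e^{ij\theta}$. Its number of factors is at least $\sum|N_n|$, which by (11) is even and no smaller than $3|j|$. So $|j|=1$ needs at least four factors, of total mass dimension 8, and $|j|\ge2$ needs at least six.

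At constant $\phi$ the theory is renormalizable, and its counterterms are polynomials in the $\mu_n^2$ of dimension at most 4. The potential of $\phi$ therefore needs no counterterm at any loop order. This conclusion does not use $R$.

**(ii) Finite thresholds.** Integrate out everything heavier than the neutrinos. What remains is a mass matrix, a vacuum term that is a power series in the $\mu_n^2$, and interactions of relative size $G_Fm_3^2\sim10^{-26}$. The symmetries fix the form (6) for the renormalized mass matrix, up to relative corrections of order $w^2/v^2\sim10^{-23}$.

In the vacuum term, $R$ requires $V(\theta+\pi)=V(\theta)$ and so forbids odd $j$. The first allowed dependence on $\phi$ thus has six factors of $\mu_n^2$.

Such a term needs couplings that prevent $\omega$ from being rotated away. These are the $y_{\alpha k}$ and the two quartics $(\Phi_0^\dagger\Phi_\pm)(\Phi_\mp^\dagger\Phi_\pm)$, whose strength we call $\lambda$. We take $|\lambda v_0|w^3\lesssim p^2q|t|$, which is technically natural because the box diagram generates a value smaller by a loop factor. The vacuum term is then at most of order $(p/v)^6M^4$. For $p\simeq35$ meV and $M=2$ TeV this is $10^{-15}\ {\rm meV}^4$.

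**(iii) Breaking of $R$.** The $\tau$ Yukawa coupling induces relative differences $\eta$ between parameters that $R$ equates. For a cutoff $\Lambda\lesssim4\pi M$,

$$
\eta\sim\frac{y_\tau^2}{16\pi^2}\ln\frac{\Lambda^2}{M^2}\sim3\times10^{-6}.
$$

Equation (11) still holds, so nothing below fourth order appears. The fourth-order terms in ${\rm Tr}\,H^2$ and in the quartics now cancel only up to

$$
\delta V\sim\eta\left[\frac{4(ab+p^2q|t|)}{16\pi^2}\ln\frac{M^2}{m_3^2}+2|\lambda v_0|w^3\right]\lesssim2\times10^5\,\eta\ {\rm meV}^4 , \tag{12}
$$

where we used the values in Eq. (19) below. Closing a pair of $\Phi$ legs into a loop multiplies such terms by about $M^2/16\pi^2v^2$, which is harmless for $M\lesssim2$ TeV. We therefore expect $\delta V\lesssim1\ {\rm meV}^4$, a few percent of the observed density.

The selection rules in (i) and (ii) are exact. The sizes in (ii) and (iii) are power-counting estimates.

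Next we express $\Delta$ through observables. Write $H=U\,{\rm diag}(m_j^2)\,U^\dagger$ with $U=R_{23}U_{13}R_{12}$ in the standard parametrization, and let $\Delta_{ee}=\Delta_{31}-s_{12}^2\Delta_{21}$. The matrix $H'=R_{23}^THR_{23}$ has

$$
\begin{aligned}
&H'_{11}=m_1^2+s_{12}^2\Delta_{21}+s_{13}^2\Delta_{ee},\qquad H'_{33}-H'_{22}=W=c_{13}^2\Delta_{ee}-\cos2\theta_{12}\,\Delta_{21},\\
&H'_{12}=X,\qquad H'_{13}=Ye^{-i\delta},\qquad H'_{23}=-Ze^{-i\delta},\\
&X=c_{13}s_{12}c_{12}\Delta_{21},\qquad Y=s_{13}c_{13}\Delta_{ee},\qquad Z=s_{13}s_{12}c_{12}\Delta_{21}.
\end{aligned} \tag{13}
$$

Rotating back, with $C=\cos2\theta_{23}$ and $S=\sin2\theta_{23}$, we find

$$
\begin{aligned}
H_{\mu\mu}-H_{\tau\tau}&=-CW-2SZ\cos\delta,\\
|H_{\tau e}|^2+|H_{e\mu}|^2&=X^2+Y^2,\\
D\equiv|H_{\tau e}|^2-|H_{e\mu}|^2&=C(Y^2-X^2)-2SXY\cos\delta,\\
H_{\mu\tau}&=\tfrac12SW-CZ\cos\delta+iZ\sin\delta,\\
H_{e\mu}H_{\tau e}&=\tfrac12S(Y^2-X^2)+XY(C\cos\delta+i\sin\delta).
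\end{aligned} \tag{14}
$$

We compare the rephasing invariants of (7) and (14) at the present field value $\theta_0$. The equality $H_{\mu\mu}=H_{\tau\tau}$ gives

$$
\cot2\theta_{23}=-\frac{2Z}{W}\cos\delta . \tag{15}
$$

From (7) we have $D=4ab\cos(\theta_0-\gamma)$ and $p^2=|H_{\mu\tau}|$. Eliminating $b$ from $\Delta$ gives the exact relation

$$
\Delta=\kappa\,\frac{|H_{\mu\tau}|\,D^2}{4a^2},\qquad \kappa=\frac1{(\cos\gamma+\sin\gamma\tan\theta_0)^2},\qquad a^2+b^2=\frac{X^2+Y^2}2 . \tag{16}
$$

The angle $\gamma$ follows from the invariant $T\equiv H_{e\mu}H_{\mu\tau}H_{\tau e}=p^2(A^2-b^2e^{2i\theta_0})$. We take the branch $b\ll a$; on the other branch the potential is about a hundred times higher. Then $2\gamma=\arg T+O(b^2/a^2)$.

To leading order in $s_{13}^2$, $\Delta_{21}/\Delta_{31}$, $X^2/Y^2$ and $b^2/a^2$,

$$
|H_{\mu\tau}|\simeq\tfrac12\Delta_{31},\qquad D\simeq-2XY\cos\delta,\qquad a^2\simeq\tfrac12Y^2 .
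$$

Hence $\Delta\simeq\kappa\Delta_{31}(\Delta_{21}\sin2\theta_{12}\cos\delta)^2/4$. Inserting this in (10) gives Eq. (1).

For numerical values we use the normal-ordering best fit of Ref. [11]:

$$
\Delta_{21}=74.65\ {\rm meV}^2,\quad \Delta_{31}=2509\ {\rm meV}^2,\quad s_{12}^2=0.3047,\quad s_{13}^2=0.02218,\quad \delta=1.186\pi . \tag{17}
$$

This gives $(X,Y,Z,W)=(33.98,\ 366.15,\ 5.117,\ 2401.95)\ {\rm meV}^2$. Equation (15) becomes $s_{23}^2=0.500+0.002\cos\delta$, inside the measured $1\sigma$ range 0.470–0.538.

Equation (14) gives $\arg T\simeq0.19\sin\delta$. On the upper half of the potential, $|\theta_0|\le\pi/4$ modulo $\pi$, one then has $b/a\lesssim0.15$ and $|\gamma|<0.1$. Therefore $0.84<\kappa<1.24$, and Eq. (1) gives:

| $m_1$ (meV) | 0 | 5 | 7.5 | 10 | 15 |
|---|---|---|---|---|---|
| $\sum m_j$ (meV) | 58.7 | 65.3 | 69.6 | 74.3 | 84.6 |
| $L$ | 3.62 | 2.91 | 2.50 | 2.15 | 1.62 |
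| $V_0/(\kappa\cos^2\delta)$ (meV$^4$) | 54 | 43 | 37 | 32 | 24 |

At the best-fit phase and with $\kappa=1$, the whole table spans only $V_0=17$–$38\ {\rm meV}^4$.

For comparison, a fit of thawing scalar fields to cosmological data [12] finds $h=0.667\pm0.006$, $\Omega_m=0.318\pm0.006$ and $w_0=-0.908\pm0.035$. With the critical density $80.96\,h^2\ {\rm meV}^4$, this means

$$
V_0^{\rm obs}=\tfrac12(1-w_0)\,\rho_{\rm DE}=23.4\pm1.1\ {\rm meV}^4, \tag{18}
$$

where we have added the errors linearly.

To show that the model can meet all these conditions at once, take

$$
(u,p,q,r)=(8.815,\ 34.655,\ 4.676,\ 5.312)\ {\rm meV},\qquad t=(8.865-2.774\,i)\ {\rm meV},\qquad \theta_0=-0.657 . \tag{19}
$$

Equation (7) gives $\arg T=-0.1053$ and, in meV$^2$,

$$
H_{ee}=134.1,\quad H_{\mu\mu}=1309.1,\quad |H_{e\mu}|=238.7,\quad |H_{\tau e}|=279.7,\quad |H_{\mu\tau}|=1201.0 .
$$

The same invariants follow from (13), (14) and (17) with $s_{23}^2=0.498$ and $m_1=7.5$ meV.

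At this point $\kappa=0.92$ and $\Delta=1.858\times10^6\ {\rm meV}^6$, so Eq. (10) gives $V_0=23.4\ {\rm meV}^4$. The leading-order formula (1) gives $23.9\ {\rm meV}^4$. We chose $m_1$ to match (18). The prediction is the relation among $V_0$, $\delta$ and $m_1$.

***Neutrino Condensation:*** We now ask whether the new doublets can be neutrino composites, as proposed in Ref. [1]. We follow the fermion-bubble treatment of Ref. [13].

Let $O_n=\sum_{\alpha+k=n}c_{\alpha k}\bar L_\alpha\nu_{Rk}$ with $\sum|c_{\alpha k}|^2=1$. A four-fermion interaction $G\,O_n^\dagger O_n$ at the scale $\Lambda$ is equivalent to an auxiliary doublet with Yukawa coupling $g$ and bare mass $M_B$, where $G=g^2/M_B^2$. Lepton loops give it a kinetic term and a mass,

$$
Z_\Phi=\frac{g^2}{16\pi^2}\ln\frac{\Lambda^2}{M^2},\qquad Z_\Phi M^2=M_B^2\left(1-\frac{G\Lambda^2}{8\pi^2}\right). \tag{20}
$$

Reference [1] takes $G$ above its critical value, and a meV vev then requires a tuning of about one part in $10^{30}$. We take $G$ below that value. The composite doublets are then heavy, and the soft terms induce the condensate through (5).

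Their normalized couplings are large, $4\pi/\sqrt{\ln(\Lambda^2/M^2)}$. The supernova constraint below therefore pushes $M$ to tens of TeV, where the corrections in (iii) are too big. So the three-doublet model works only with weakly coupled doublets.

A composite model is obtained by omitting $\Phi_0$ and dropping $R$. With $N_0=0$, Eq. (11) forces $j$ to be even, whatever the Yukawa couplings. There is then no correction like (12), and the thresholds stay below $10^{-4}\ {\rm meV}^4$ for $M<10^6$ GeV.

Each off-diagonal entry of $H$ is now a single product. All $|H_{\alpha\beta}|$ are constant, $T\propto e^{2i\theta}$, and $\det H={\rm const}+2\,{\rm Re}\,T$. Equation (9) therefore holds with $\Delta=2(|T|-{\rm Re}\,T)\simeq({\rm Im}\,T)^2/|T|$. Using (14) with $\theta_{23}\simeq\pi/4$, we find

$$
V_0\simeq L(m_1)\,\frac{(\Delta m^2_{21}\sin2\theta_{12}\sin\delta)^2}{32\pi^2}. \tag{21}
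$$

Since $\det H\ge0$ for every $\theta$, we also need

$$
m_1^2m_2^2m_3^2\ge2(|T|+{\rm Re}\,T)\simeq3.2\times10^8\ {\rm meV}^6 .
$$

This gives $m_1\gtrsim17$ meV, $L\lesssim1.43$ and $V_0\lesssim21\sin^2\delta\ {\rm meV}^4$. Even with maximal CP violation this is about $2\sigma$ below (18), and it requires $\sum m_j\gtrsim0.09$ eV. The composite model is thus disfavored as the only source of dark energy. We return to the three-doublet model for the rest of the paper.

***Collider and Cosmological Consequences:*** We begin with the laboratory tests.

1. The model requires $s_{23}^2=0.500\pm0.002$. For $|\theta_0|\le\pi/4$ and the central value in (18), the table implies $|\cos\delta|\gtrsim0.6$ and $m_1\lesssim16$ meV. Within these ranges, a measurement of $\delta$ determines $m_1$ up to the effect of $\kappa$. Maximal CP violation, a clearly non-maximal $\theta_{23}$, or neutrinoless double beta decay would exclude this solution.

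2. The new doublets are pair produced through gauge interactions, and their charged members decay to a lepton and missing energy. At the point (19), the charged members of $\Phi_+$ and $\Phi_-$ are degenerate and decay 96% of the time to muons and taus, respectively. That of $\Phi_0$ decays almost equally to the three flavors.

3. Triality forbids $\mu\to e\gamma$ and $\mu\to3e$, up to amplitudes of order $w^2/v^2$. It allows $\tau^-\to\mu^-\mu^-e^+$ and $\tau^-\to e^-e^-\mu^+$ [9], here through box diagrams.

In cosmology, Eq. (9) is close to the usual pseudo-Goldstone form $V\propto1+\cos(\phi/f)$, with $f=F/6$. For a slowly rolling field, $1+w_0\simeq0.15\,(\bar M_{\rm Pl}V'/V)^2$ at $\Omega_{\rm DE}=0.68$ [14], where $\bar M_{\rm Pl}$ is the reduced Planck mass. Here $|V'/V|\simeq|\tan\theta_0|/f$.

The point (19) therefore has $w_0\simeq-0.9$ for $f\simeq\bar M_{\rm Pl}$, with a mass scale for $\phi$ of about $2\times10^{-33}$ eV. Conversely, $f\lesssim\bar M_{\rm Pl}$ and $w_0\lesssim-0.9$ put the field on the upper half of the potential, as we assumed. As in other models of this kind, we must suppose that quantum gravity respects the shift symmetry.

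Relic neutrinos hardly affect the field. Their leading thermal term is proportional to ${\rm Tr}\,H$, which is constant. Once they are nonrelativistic, their $\phi$-dependent energy is below $10^{-4}$ of the matter density.

Right-handed neutrinos are produced at a rate of order $(yv/M)^4$ relative to left-handed ones. Supernova cooling limits on such contact interactions [15] call for $M/y$ of at least several TeV, which our reference values satisfy. In the early universe the $\nu_R$ would be in equilibrium above roughly $2\ {\rm MeV}\times(M/yv)^{4/3}\simeq1$ GeV, and would add about 0.25 to $N_{\rm eff}$. A reheating temperature well below 1 GeV avoids this.

Finally, the point (19) has $\sum m_j=0.070$ eV. Current 95% limits are 0.056 eV in $\Lambda$CDM and 0.152 eV for a free $(w_0,w_a)$ equation of state [16]. The first limit already lies below the oscillation minimum of 0.059 eV. A thawing field does not relieve that tension, so our model shares it. We have not performed a joint fit to cosmological and oscillation data.
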